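\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\sub}[1]{\bigskip\noindent{\it #1}\par\nopagebreak\medskip}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\up}{\upsilon}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\pos}{({\rm pos})}
\renewcommand{\Im}{{\rm Im}\,}
\begin{document}

\begin{center}
{\Large\sc The Growth and the Sign of the Dyon Index\\[2mm]
in ${\cal N}=4$ String Theory}\\[6mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\sc Abstract}
\end{center}

\noindent
We prove an asymptotic formula for the index of single-centered dyons in
${\cal N}=4$ string theory and in its CHL orbifolds of order $2,3,5$ and $7$.
The formula holds uniformly in the charges as soon as their discriminant is
large, and it interpolates between the Cardy and the Bekenstein-Hawking
regimes. It implies that Sen's positivity conjecture holds in each of these
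orbifolds outside a finite set of duality orbits. We reach the same conclusion
for dyons of higher torsion and for dyons of definite $\Z_N$ charge. A separate
Fock space argument excludes negative values altogether at low magnetic charge.

\section{Introduction}

This paper is concerned with the size and the sign of the index of $1/4$ BPS
dyons in four-dimensional ${\cal N}=4$ string theory. For the heterotic string
on $T^6$, Dijkgraaf, Verlinde and Verlinde \cite{dvv} proposed that this index
is a Fourier coefficient of $1/\Phi_{10}$, where $\Phi_{10}$ is the Igusa cusp
form. From the dominant pole they formally derived the growth
\be\label{bh}
d(q_e,q_m)\sim e^{\pi\sqrt\Delta},\qquad
\Delta=q_e^2q_m^2-(q_e\cdot q_m)^2 .
\ee
The counting was later extended to the $\Z_N$ CHL orbifolds \cite{js,djs,ds}.
Corrections to (\ref{bh}) have been worked out when all charges are scaled up
together \cite{cdkm,js,review,bjs}, and in the Cardy limit, where only one
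charge grows \cite{dgms}.

A sharper prediction concerns the sign. The horizon of a single-centered black
hole is spherically symmetric, which led Sen to conjecture that its index is
positive for all charges with $\Delta>0$, for $N=1,2,3,5,7$ \cite{sen}. For
$N=1$ and unit torsion this is now a theorem of Rossell\'o \cite{ros}, following
a partial result in \cite{bm}. His proof rests on mock modularity \cite{dmz} and
on an exact Rademacher series \cite{fr,cnr}. For $N>1$ the conjecture has
remained open \cite{ros,singh}. The evidence comes from small charges
\cite{sen,cd} and from the two limits just mentioned. This leaves infinitely
many duality orbits uncontrolled, since the charges can grow at arbitrary
relative rates.

Below we obtain a single formula, with a uniform error term, that covers all
these rates at once. Its leading term is positive, so that each model can have
at most finitely many orbits on which the conjecture fails. We do not show that
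this finite set is empty.

We first state the formula and discuss its limits. We then derive it from the
poles of the partition function, and compare it with a direct counting of string
states at low magnetic charge. One estimate is deferred to the Appendix.

\section{The entropy formula}

Let $N\in\{1,2,3,5,7\}$, $a=24/(N+1)$ and $k=a-2$. We write
$e(x)=e^{2\pi ix}$, and denote the imaginary parts of $\rho,\sigma,\up$ by
$\rho_2,\sigma_2,\up_2$. The $1/2$ BPS states are counted by
\be
f(\tau)=\eta(\tau)^{-a}\eta(N\tau)^{-a}=e(-\tau)\,h(\tau),
\ee
where $h=1+O(e(\tau))$ has no zeroes. A dyon is labeled by the integers
$m=\frac12q_m^2$, $n=\frac N2q_e^2$ and $\ell=q_e\cdot q_m$, and we assume that
$m$ and $\Delta=4mn/N-\ell^2$ are positive. The single-centered index is
\be\label{index}
d(m,n,\ell)=\frac{(-1)^{\ell+1}}{N}\oint d\rho\,d\sigma\,d\up\;
e(-m\rho-n\sigma/N-\ell\up)\,Z(\rho,\sigma,\up).
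\ee
Here $Z=1/\widetilde\Phi_k$ is the partition function of \cite{js,djs},
normalized so that its product expansion starts with $e(-\rho-\sigma/N-\up)$.
The real parts run over the periods $1,N,1$. The imaginary parts are a large
multiple of $(2n/N,2m,-\ell)$, which is the attractor contour \cite{cv}. For
$\ell=0$ the contour is moved slightly off $\up_2=0$. The direction is
immaterial because $Z$ is even in $\up$.

We take the following properties of $Z$ from the literature
\cite{js,djs,review,pv,bcp}.

\medskip
(i) $Z$ is a meromorphic modular form of weight $-k$ in
$\Omega=\left(\begin{smallmatrix}\rho&\up\\ \up&\sigma\end{smallmatrix}\right)$,
for a subgroup of finite index in $Sp(2,\Z)$. The form $\Phi_{10}$ vanishes, to
second order, exactly on the divisors
\be\label{div}
n_2(\rho\sigma-\up^2)-m_1\rho+n_1\sigma+j\up+m_2=0,\qquad
j^2+4m_1n_1+4m_2n_2=1,
\ee
with integer coefficients. The poles of $Z$ are double, and lie on those
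divisors for which $N$ divides $m_1$.

(ii) The function $\widehat Z$ defined by
\be\label{hat}
Z(\rho,\sigma,\up)=-N^{-a/2}(-i\sigma)^k\,
\widehat Z\Big(\rho-\frac{\up^2}\sigma,-\frac1\sigma,\frac\up\sigma\Big)
\ee
is invariant under integer translations and under $\Omega\to U\Omega U^t$ with
$U\in SL(2,\Z)$. Near $\up=0$ it behaves as
\be\label{fact}
\widehat Z=-\frac{f(\rho)f(\sigma)}{4\pi^2\up^2}+\mbox{regular}.
\ee
The constant in (\ref{hat}) is fixed by
$Z\simeq-f(\rho)f(\sigma/N)/4\pi^2\up^2$ together with
$f(-1/\sigma)=N^{a/2}(-i\sigma)^{-a}f(\sigma/N)$.

(iii) The index is invariant under $\ell\to-\ell$, under $\Gamma_0(N)$, and
under the Fricke involution $\tau_0\to-1/N\tau_0$. The last two act on the
charges through the attractor point
$\tau_0=(\ell+i\sqrt\Delta)/2m$.\footnote{The group usually quoted is
$\Gamma_1(N)$, which makes a difference only for $N=5,7$. The larger invariance
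holds because $\widehat Z$ is modular for all symplectic matrices with
$C\equiv0$ mod $N$ \cite{cg,bcp}. By (\ref{fact}) the multiplier is the real
character of $f$, evaluated on $\det D$. For the elements in question $\det D$
is a square mod $N$.}

\medskip
By (iii) we may assume that the charge is {\it reduced}, meaning that $m$ is
minimal in its orbit and $0\le\ell\le m$. Then
\be\label{red}
m^2\le N^2\Delta/3 .
\ee
To see this, choose $\gamma\in SL(2,\Z)$ with $\Im\gamma\tau_0\ge\sqrt3/2$.
Either $\gamma\in\Gamma_0(N)$, or $\gamma\tau_0=r-1/\gamma_0\tau_0$ with
$r\in\Z$ and $\gamma_0\in\Gamma_0(N)$. In the second case the point
$-1/N\gamma_0\tau_0$ of the orbit has imaginary part at least $\sqrt3/2N$. In
both cases (\ref{red}) follows. In particular there are only finitely many
orbits with $\Delta$ below a given bound.

To a reduced charge we associate
\be\label{par}
s=\sqrt{\frac{m(m+4)}\Delta},\qquad
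\tau=\frac\ell{2m}+\frac i{2s},\qquad
S=\pi\sqrt{\Delta\Big(1+\frac4m\Big)} .
\ee
Our main result is that {\it for all reduced charges}
\be\label{main}
\boxed{\;d(m,n,\ell)=\frac{s^a}{N^{1+a/2}}\,\frac{m+2}{\sqrt{m(m+4)}}\;
|h(\tau)|^2\,e^{S}\,\Big(1+O(\Delta^{-1/2})\Big),\;}
\ee
{\it with an implied constant that depends only on $N$.} The same convention
applies to all constants $C$ and all $O$-symbols below.

\sub{Correspondence with black hole entropy}

From (\ref{main}) we have $\log d=S+O(\log\Delta)$. Along a sequence of reduced
charges with $\Delta\to\infty$, the area law $\log d\sim\pi\sqrt\Delta$
therefore holds if and only if $m\to\infty$. At fixed $m$ we have
$h(\tau)\to1$, and we find Cardy growth, as in \cite{dgms}.

For large $m$ we can expand
$S=\pi\sqrt\Delta+4\pi\,\Im\tau_0-2\pi\sqrt\Delta/m^2+\ldots$. The first two
terms give
\be
d\simeq\frac{N^{-1-a/2}\;e^{\pi\sqrt\Delta}}
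{(2\,\Im\tau_0)^a\,|\eta(\tau_0)\eta(N\tau_0)|^{2a}},
\ee
which is the area law with the Gauss-Bonnet correction of \cite{cdkm,js}. We
now also learn its range of validity: the ratio of the two sides tends to one
precisely when $\Delta/m^4\to0$.

\sub{The sign of the index}

Every factor in front of the bracket in (\ref{main}) is positive. Hence there is
a number $\Delta_N$ such that
\be\label{sign}
d(m,n,\ell)>0\qquad\mbox{whenever}\quad\Delta>\Delta_N ,
\ee
without any condition on the ratios of the charges. {\it Sen's conjecture thus
holds for all but finitely many duality orbits in each of the models
$N=2,3,5,7$.} The statement is unchanged if one counts orbits of $\Gamma_1(N)$,
which has finite index in the group of (iii).

For $N=1$ more precise information is contained in \cite{fr,cnr,ros}. We include
this case because it is needed for the applications in section 5.

\section{Derivation from the poles}

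\sub{Idea of the computation}

As in \cite{dvv,cdkm,js}, we perform the $\rho$ integral by residues and treat
the other two by a saddle point. Three things are needed to make this uniform.
First, the reduction (\ref{red}) opens a gap between the leading poles and all
the others, including the walls of marginal stability. Secondly, the contour
that is left in this gap approaches the boundary of the Siegel half-space when
$\Delta\gg m^2$. We control it by noting that $\Phi_{10}Z$ is holomorphic, so
that a lower bound for $\Phi_{10}$ suffices in every model. Thirdly, the
tachyons of the two factors $f$ must be included in the saddle-point equation.
This is the origin of the shift $m\to m+4$.

We may assume that $\Delta$ is large. From (\ref{red}) and (\ref{par}) we then
have
\be\label{range}
\frac1\Delta\le s^2<\frac{2N^2}5,\qquad
\mu\equiv\frac m{m+4}\in\Big[\frac15,1\Big),\qquad
\pi^2\Delta\le S^2\le5\pi^2\Delta .
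\ee
We will repeatedly use the identities
\be\label{ids}
\frac{2\pi s\Delta}{4m}=\frac S2,\qquad
\frac{2\pi m}{4s}=\mu\,\frac S2,\qquad
\frac{2\pi}s=(1-\mu)\frac S2 .
\ee

\sub{Location of the poles}

Write $\up_2=-\xi\sigma_2$ with $0<\xi<1$, and call
\be
H=\rho_2-\xi^2\sigma_2=\det(\Im\Omega)/\sigma_2
\ee
the height of $\rho$. The divisors (\ref{div}) with $n_2=m_1=0$ are
$\up\in\Z+\sigma\Z$, and these are not met. At fixed $\sigma$ and $\up$, each of
the others determines a point in the $\rho$-plane. Completing the square, we
find its height to be
\begin{align}
H&=\sigma_2\,\frac{1-(2m_1\xi+j)^2}{4m_1^2},&&n_2=0,\label{h0}\\
H&=\frac{\sigma_2}{|\tilde\sigma|^2}\Big(\frac1{4n_2^2}-w^2\Big),&&n_2>0.
\label{h1}
\end{align}
Here $\tilde\sigma=\sigma-m_1/n_2$, and $w=\up-j/2n_2+\xi\tilde\sigma$ is real.

So $Z$ has no poles in the connected region $0<\xi<1$,
$H>\max(\sigma_2/4N^2,\,1/4\sigma_2)$. The attractor contour has $\xi=\ell/2m$
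and $H/\sigma_2=\Delta/4m^2\ge3/4N^2$. It lies in this region, after the small
displacement if $\ell=0$. By Cauchy's theorem we may therefore evaluate
(\ref{index}) at large $H$ with
\be\label{cont}
\sigma_2=s,\qquad \xi=\frac\ell{2m}+\epsilon,\qquad\epsilon=\frac1\Delta .
\ee
For each $\sigma$ and $\up$ we now lower the $\rho$ contour to a height in the
window
\be\label{window}
\frac1{10s}\le H\le\frac1{9s}.
\ee
The poles with $n_2\ge2$ have $H\le1/16s$. Those with $n_2=0$ have
$H\le s/4N^2$, which is less than $1/10s$ by (\ref{range}). Hence only poles
with $n_2=1$ are crossed.

\sub{The remaining contour}

We show in the Appendix that the height in (\ref{window}) can be chosen, as a
function of $\sigma$ and $\up$, in such a way that on the whole new contour
\be\label{bound}
|Z|\le\Delta^C\exp\Big(\frac{10}9\cdot\frac{2\pi}s\Big).
\ee
For the other factor in the integrand we use
\be\label{square}
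m\rho+\frac{n\sigma}N+\ell\up=m(\rho+2\xi\up+\xi^2\sigma)
-2m\epsilon(\up+\xi\sigma)+\Big(\frac\Delta{4m}+m\epsilon^2\Big)\sigma ,
\ee
whose imaginary part is $mH+s\Delta/4m+O(1)$. By (\ref{ids}), the integrand on
the new contour is at most a power of $\Delta$ times the exponential of
\be\label{gap}
\frac S2\Big(1+\frac49\mu+\frac{10}9(1-\mu)\Big)\le\frac{89}{90}\,S ,
\ee
where we used $\mu\ge1/5$. So this contour contributes
$O(\Delta^Ce^{89S/90})$.

\sub{The residue}

The poles with $n_2=1$ are the translates of $\rho\sigma-\up^2+\up=0$ by the
periods of the integrand. We can thus keep this one pole, and let the real parts
of $\sigma$ and $\up$ run over the plane. We use the real coordinates $(t,w)$
given by
\be
\sigma=isz,\qquad z=1+it,\qquad w=\up-\tfrac12+\xi\sigma ,
\ee
in which the measure is $s\,dt\,dw$. By (\ref{h1}) the pole has height
$(1-4w^2)/4s(1+t^2)$. It can only have been crossed if $(t,w)$ lies in the fixed
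compact set
\be
K=\Big\{\frac{1-4w^2}{1+t^2}\ge\frac25\Big\},
\ee
and it has certainly been crossed where this ratio exceeds $4/9$.

Put $V=\rho-(\up^2-\up)/\sigma$. We act with
$U=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ on the argument of
$\widehat Z$ in (\ref{hat}), which then becomes $(\tau_++V,\tau_-+V,V)$ with
\be
\tau_+=-\frac\up\sigma,\qquad\tau_-=\frac{\up-1}\sigma,\qquad\mbox{that is}\qquad
\tau_\pm=\pm\xi+\frac{i(\frac12\pm w)}{sz}.
\ee
Then (\ref{fact}) gives
\be
Z=N^{-a/2}(sz)^k\,\frac{f(\tau_++V)f(\tau_-+V)}{4\pi^2V^2}+\mbox{regular}.
\ee
Lowering the contour produces $-2\pi i$ times the residue. With
$L=h'/2\pi ih$ we find
\be
-2\pi i\mathop{\rm Res}_{V=0}Z\,e(-mV)=
-N^{-a/2}(sz)^k\big(m+2-L(\tau_+)-L(\tau_-)\big)f(\tau_+)f(\tau_-).
\ee
At $V=0$ the expression (\ref{square}) equals
\[
\frac\ell2+\frac{m(w^2-\frac14)}\sigma+\frac{\Delta\sigma}{4m}
-2m\epsilon w+m\epsilon^2\sigma .
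\]
Its first term yields $(-1)^\ell$. Together with the minus sign of the residue,
this cancels the sign in (\ref{index}). Finally
$f(\tau_+)f(\tau_-)=e^{2\pi/sz}h(\tau_+)h(\tau_-)$. Using (\ref{ids}) we arrive
at
\be\label{int}
d=\frac{(m+2)\,s^{k+1}}{N^{1+a/2}}\int_Kdt\,dw\;z^k\,h(\tau_+)h(\tau_-)\,R\;
e^{S\psi}\;+\;O(\Delta^Ce^{89S/90}),
\ee
where
\be
\psi=\frac12\Big(z+\frac{1-4\mu w^2}z\Big),\qquad
R=\Big(1-\frac{L(\tau_+)+L(\tau_-)}{m+2}\Big)\,e(2m\epsilon w-m\epsilon^2\sigma).
\ee

In (\ref{int}) we have extended the integral to all of $K$. To justify this,
note that on $K$
\be\label{im}
\Im\tau_\pm=\frac{\frac12\pm w}{s(1+t^2)}\ge\frac{\frac14-w^2}{s(1+t^2)}
\ge\frac1{10s}\ge\frac1{10N},
\ee
so that $h(\tau_\pm)$ and $R$ are bounded. Wherever the pole may not have been
crossed we have $2\,{\rm Re}\,\psi\le1+\frac49\mu+(1-\mu)\le\frac{17}9$. That
part of $K$ is therefore absorbed in the error term.

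\sub{The saddle point}

The phase in (\ref{int}) satisfies
\be
{\rm Re}\,\psi=1-\frac{t^2+4\mu w^2}{2(1+t^2)},\qquad
\psi=1-\tfrac12t^2-2\mu w^2+\mbox{cubic and higher terms}.
\ee
Its real part has a unique maximum at the origin. This is a critical point of
$\psi$, and it is non-degenerate uniformly for $\frac15\le\mu\le1$. In
particular $\int_K|e^{S\psi}|=O(e^S/S)$.

By (\ref{im}), $L$ and all derivatives of $h$ are $O(e^{-\pi/5s})$ at
$\tau_\pm$. This has two consequences. First,
$R=1+O(s/m)+O(m/\Delta)=1+O(1/S)$, so we may replace $R$ by $1$. Secondly, each
derivative of $z^kh(\tau_+)h(\tau_-)$ with respect to $t$ and $w$ is bounded
independently of the charges, because $e^{-\pi/5s}$ compensates every power of
$1/s$.

At the origin $\tau_+=\tau+\epsilon$ and $\tau_-=-\bar\tau_+$. The amplitude
there is $|h(\tau)|^2(1+O(\epsilon))$, which is bounded away from zero since
$\Im\tau\ge1/2N$. Laplace's method thus applies with uniform constants, and the
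integral in (\ref{int}) equals
\be
\frac{\pi\,e^S}{S\sqrt\mu}\,|h(\tau)|^2\big(1+O(1/S)\big).
\ee
Substituting $\pi/S=s/(m+4)$ gives the leading term of (\ref{main}). This term
is at least $\Delta^{-C}e^S$, so the error term in (\ref{int}) is exponentially
smaller. This completes the derivation.

\section{Comparison with string counting}

The saddle point gives no information at small $\Delta$. Here the interpretation
of $Z$ as a gas of strings \cite{dvv} is more useful. We will show that
{\it for reduced charges with $m\le N-2$ the index is never negative, and it is
positive if $4(m+1)(n+1)>N(\ell+1)^2$.} The argument uses the split into short
and long multiplets familiar from \cite{eoty,dmz}, and shows that this split
survives second quantization with its signs intact.

\sub{Single strings}

Put $p=e(\rho)$, $q=e(\sigma/N)$, $Q=q^N$ and $y=-e(\up)$. Then $d$ is the
coefficient of $p^mq^ny^\ell$ in $-Z$, expanded first in $p$, then in $q$, and
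then in $1/y$. We write $\pos$ for any series with non-negative integer
coefficients. For such a series $b$, let $\Sym[b]$ be the character of the Fock
space in which monomials even in $y$ are bosons and monomials odd in $y$ are
fermions. Define $\omega(y)=y+2+y^{-1}$ and
\be
E(x,y)=\prod_{i\ge1}\frac{(1+x^iy)^2(1+x^i/y)^2}{(1-x^i)^4}
=\prod_{i\ge1}\Big(1+\frac{\omega(y)\,x^i}{(1-x^i)^2}\Big)^2 .
\ee
The function $W(x,y)=\omega(y)E(x,y)$ obeys
\be\label{flow}
W(x,y)/\omega(x^uy)=x^{u^2}y^{2u}E(x,x^uy),\qquad u\in\Z .
\ee
We abbreviate $W=W(Q,y)$, $E_u=E(Q,Q^uy)$ and $\omega_u=\omega(Q^uy)$.

For $m\le N-2$ only strings of length $r<N$ contribute. To this order the
product formula of \cite{djs,sen} reads
\be\label{prod}
-Z=\frac{h(\sigma/N)}{pq\,W}\;\Sym\Big[\sum_{0<r<N}p^rb_r\Big],
\ee
where the coefficient of $q^l$ in $b_r$ is that of $x^{rl/N}$ in the twisted
elliptic genus
\be\label{phi}
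\phi=\sum_{u\in\Z}\frac{a\,W(x,y)}{\omega(x^uy)}+G(x)\,W(x,y),\qquad
G(x)=\frac{48}{N^2-1}\sum_{i\ge1}\sigma_1(i)\,\big(x^{i/N}-x^i\big).
\ee
Here $\sigma_1(i)$ is the sum of the divisors of $i$. To bring the expressions
of \cite{djs} into this form, one inserts the Weierstrass expansion
$W(x,y)\big(24\sum_u\omega(x^uy)^{-1}-2+48\sum_i\sigma_1(i)x^i\big)$ of the $K3$
elliptic genus. Every power $x^{i/N}$ with $i\ge1$ occurs in $G$ with a positive
integer coefficient.

Equivalently, $b_r$ is obtained by setting $x=Q^{1/r}$ in $\phi$ and keeping the
integer powers of $q$. The modes of $W(x,y)$ then include those of $W$, so that
$W(x,y)=W\cdot\pos$. The terms of the sum in (\ref{phi}) with $r\nmid u$ are of
this form as well. By (\ref{flow}), the term with index $ru$ equals
$a\,Q^{ru^2}y^{2ru}E_u\,(1+\omega_u\pos)$, and $\omega_uE_u$ is a monomial times
$W$. Therefore
\be\label{single}
\sum_rp^rb_r=\sum_uB_uE_u+WP,\qquad B_u=a\sum_r\big(p\,Q^{u^2}y^{2u}\big)^r .
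\ee
Here $P=\pos$, and its $p^r$ term contains the integer powers of $q$ in
$G(x)W(x,y)/W$.

\sub{Multiple strings}

Let $F$ be the Fock space on a graded space $X$, and let $Y$ be any graded
space. The permutation representation of $S_\nu$ is the sum of the trivial
representation and a complement $T$. Hence for $\nu\ge1$
\be\label{com}
\Sym^\nu(F\otimes Y)\cong
F\otimes\big(\Sym(X\otimes T)\otimes Y^{\otimes\nu}\big)^{S_\nu},
\ee
naturally in $Y$. This is the decoupling of the center of mass. Up to a monomial
$W$ is a Fock character, and so
\be\label{long}
\Sym[WP]=1+W\big(P+\pos\big).
\ee

The series $E_u$ is also a Fock character, with a space $X$ of character
$2\omega_u\sum_{i\ge1}Q^i$. Up to a monomial, $\omega_u$ is in turn the Fock
character of two fermions. By a second application of (\ref{com}),
$\Sym(X\otimes T)$ is the vacuum plus a multiple of this two-fermion space,
compatibly with the action of $S_\nu$. It follows that
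\be\label{short}
\Sym[B_uE_u]=1+E_u\big(\Sym[B_u]-1\big)+W\pos .
\ee
For $u\ne u'$ we have $E_uE_{u'}=W\pos$, since $W/\omega_u\omega_{u'}=\pos$.
Multiplying (\ref{long}) by (\ref{short}) for all $u$ now gives
\be
-Z=\frac{h(\sigma/N)}{pq}\Big(\frac1W+
\sum_u\frac{\Sym[B_u]-1}{Q^{u^2}y^{2u}\,\omega_u}+P+\pos\Big).
\ee

The first term contributes only to $m=-1$. At order $p^m$ the second term depends
on $y$ through $y^{2mu}/\omega_u$. Its expansion contains only powers above
$y^{2m}$ if $u\ge1$, and only negative powers if $u\le0$. It therefore does not
contribute for $0\le\ell\le m$. As $h=1+\pos$, we conclude that $d\ge0$.

Moreover, $d$ is at least the coefficient of $x^{(m+1)(n+1)/N}y^\ell$ in
$G(x)W(x,y)/W(x^{m+1},y)$. Filling the $\ell$ lowest fermion modes
$1,1,2,2,\ldots$ shows that the ratio of the $W$'s contains
$x^{\lfloor(\ell+1)^2/4\rfloor}y^\ell$. The factor $G$ supplies any positive
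remainder of the energy, which proves the strict inequality.

As a check, take $N=7$. Then $b_1=3+\omega_0(q+3q^2+4q^3+\ldots)$ and
$b_2=3+\omega_0(3q+7q^2+12q^3+\ldots)$. The $p^2$ term of the Fock character is
$9+\omega_0(6q+18q^2+(24+3\omega_0)q^3+\ldots)$. With $h=1+3q+9q^2+\ldots$ we
get $d(1,1,0)=36$, $d(1,2,0)=138$ and $d(1,2,1)=3$, in agreement with the table
in \cite{sen}.

\section{Concluding remarks}

We end with two applications to the heterotic string on $T^6$, and with the
question that is left open. In both applications $d$ and $S$ refer to the
unorbifolded theory.

\sub{Dyons of higher torsion}

A primitive charge of torsion $I$ can be brought to a frame in which $q_e$ is
$I$ times a primitive vector. Its single-centered index is then \cite{bss,dgm}
\be
d_I=\sum_{r|I}(-1)^{\ell+\ell/r}\,r\;d(m,n/r^2,\ell/r).
\ee
The signs can be negative, so positivity does not follow term by term from
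\cite{ros}. Let $m^{(r)}$ and $S_r$ be the values of $m$ and $S$ for the
reduced form of the $r$-th charge. Thus $m^{(r)}$ is the minimum of
$mX^2+\ell XY/r+nY^2/r^2$ over non-zero integer vectors. Multiplying by $r^2$
shows that $r^2m^{(r)}\ge m^{(1)}$. For $r\ge2$ this gives
\be
S_r^2\le\pi^2\Delta\Big(\frac14+\frac4{m^{(1)}}\Big)
=S_1^2-\frac34\pi^2\Delta\le\frac{17}{20}\,S_1^2 .
\ee
By (\ref{main}) the $r$-th index is $O(e^{S_r})$. Since $I^2\le\Delta$, the terms
with $r\ge2$ add up to an exponentially small fraction of the first. So
(\ref{main}) and (\ref{sign}) hold for $d_I$ as well, {\it uniformly in the
torsion}.

\sub{Discrete charges}

Let $g$ be a symplectic automorphism of $K3$ of order $N=2,3,5$ or $7$. The
twisted index $d_g$ of \cite{twist} is given by the unorbifolded integral
(\ref{index}), with $1/\Phi_{10}$ replaced by the level $N$ function
$\widehat Z$. The transformation (\ref{hat}) exchanges $m_1$ and $n_2$ up to
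sign. The poles of $\widehat Z$ therefore have $N|n_2$, and none has $n_2=1$.

We repeat the contour shift of section 3 for the unorbifolded theory. No pole is
crossed, and the Appendix applies to $\widehat Z$. Hence
$d_g=O(\Delta^Ce^{89S/90})$. The index of the states with a given eigenvalue of
$g$ is $(d+(N-1)d_g)/N$ for the eigenvalue $1$, and $(d-d_g)/N$ for the others.
Each of these is asymptotic to $d/N$, uniformly in the charges. Their
positivity, which was proposed and tested numerically in \cite{gssv}, thus also
holds outside a finite set of $SL(2,\Z)$ orbits of $(m,n,\ell)$.

\sub{The remaining orbits}

Sen's conjecture in the prime CHL models is now reduced to the finitely many
orbits with $\Delta\le\Delta_N$. We have not computed $\Delta_N$, since one step
in the Appendix uses compactness. We therefore cannot say whether the existing
tables cover these orbits. The argument of section 4 needs no estimates, but it
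stops at strings of length $N$, whose ground states enter with the opposite
sign. An explicit value of $\Delta_N$ followed by a finite computation, or a way
of pairing off these ground states, would settle the conjecture.

\appendix
\setcounter{section}{1}\setcounter{equation}{0}
\section*{Appendix}

Here we prove (\ref{bound}). The only property of $Z$ that we need is that
$A=\Phi_{10}Z$ is a holomorphic modular form for a subgroup of finite index,
which follows from (i).

We first choose the height. Fix $\sigma$ and $\up$ as in (\ref{cont}), and
consider the zeroes of $\Phi_{10}$ in the $\rho$-plane at heights above $1/20s$.
By (\ref{h0}), those with $n_2=0$ have $m_1^2<5s^2$ and $|2m_1\xi+j|<1$. By
(\ref{h1}), the others have $n_2\le2$, $|\tilde\sigma|^2<5s^2$ and $|w|<\frac12$.
As $s<N$, the number of such heights is bounded, while the window
(\ref{window}) has length at least $1/90N$. So there is a constant $\delta>0$
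for which some height in the window is at distance at least $\delta$ from the
heights of all zeroes. We take the lowest such height. We also note that
\be\label{dist}
{\rm dist}(\up,\Z+\sigma\Z)\ge s\min(\xi,1-\xi)\ge\Delta^{-3/2}.
\ee

Suppose first that $s\ge1/20$. Then $\Omega$ stays in a fixed compact subset of
the Siegel half-space, on which $A$ is bounded. The quotient
$\Phi_{10}/\vartheta_1(\sigma,\up)^2$ is holomorphic, and it vanishes only on
those divisors (\ref{div}) that involve $\rho$. It is therefore bounded below on
the compact subset where $\rho$ is at distance at least $\delta$ from all of
them. By (\ref{dist}) we have $\vartheta_1^{-2}=O(\Delta^3)$. Thus
$Z=O(\Delta^3)$, which implies (\ref{bound}).

Now let $s<1/20$. We act with the Jacobi subgroup of $Sp(2,\Z)$, which preserves
$H$, and if necessary with $\up\to-\up$. In this way we reach a point $\Omega'$
with $\sigma'$ in the fundamental domain of $SL(2,\Z)$ and
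$\up'_2=-\xi'\sigma'_2$, $0\le\xi'\le\frac12$. We have
\be\label{ineq}
\sqrt3/2\le\sigma'_2\le1/s\le10H,\qquad H\ge2 .
\ee
The automorphy factor has modulus $(s/\sigma_2')^{1/2}\le1$, so (\ref{dist})
also holds for $\up'$ and $\sigma'$. The form $A$ has finitely many transforms
under $Sp(2,\Z)$. By Koecher's principle they are bounded at $\Omega'$, because
the eigenvalues of $\Im\Omega'$ are bounded below. Hence
\be
|Z(\Omega)|\le C/|\Phi_{10}(\Omega')| .
\ee

We estimate the right-hand side with the product formula \cite{gn,dvv}
\be
\Phi_{10}(\Omega')=e(\rho'+\sigma'+\up')\prod_{(r,l,j)>0}
\big(1-e(r\rho'+l\sigma'+j\up')\big)^{c(D)},\qquad D=4rl-j^2 .
\ee
Here $r,l\ge0$, and $j<0$ if $r=l=0$. The coefficients of the $K3$ elliptic
genus satisfy $c(D)=0$ for $D<-1$, $c(-1)=2$, and $c(D)=O(e^{\pi\sqrt D})$ for
$D\ge0$.

The inverse of the prefactor has modulus
\be
\exp2\pi\big(H+\sigma_2'(1-\xi'+\xi'^2)\big)\le
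\exp\Big(\frac{10}9\cdot\frac{2\pi}s\Big).
\ee
The factor $(1-e(-\up'))^{-2}$ is $O(\Delta^3)$ by (\ref{dist}). The other
factors with $r=0$ have a product that is bounded below, since $\xi'\le\frac12$
and $\sigma_2'\ge\sqrt3/2$.

For $r\ge1$ the exponential in each factor has modulus $e^{-2\pi{\cal E}}$, with
\be
{\cal E}=rH+\frac{\sigma_2'}{4r}\big(D+(2r\xi'-j)^2\big).
\ee
Except for $(r,l,j)=(1,0,1)$, we claim that
\be\label{E}
{\cal E}\ge\frac{rH}4+\sqrt{\max(D,0)}+\frac{\sigma_2'}{20r}(2r\xi'-j)^2 .
\ee
There are three cases, each of which follows from (\ref{ineq}). For $D\ge0$ we
use $\frac34rH+\sigma_2'D/4r\ge(3H\sigma_2'D/4)^{1/2}\ge\sqrt D$. For $D=-1$ and
$r\ge2$ we use $\sigma_2'/4r\le\frac58rH$. For $D=-1$ and $r=1$, the integer $j$
is odd and different from $1$, so that $(2\xi'-j)^2\ge1$. Here we use
$\frac34H\ge\sigma_2'/20$.

By (\ref{E}), the sum of $|c(D)|e^{-2\pi{\cal E}}$ over these factors is at most
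\[
C\sum_{r\ge1}\sqrt r\,e^{-\pi r}\sum_{D\ge0}e^{-\pi\sqrt D},
\]
and each exponential has modulus at most $e^{-\pi}$. Their product therefore
converges and is bounded below. The same is true at all greater heights, so the
product formula holds at $\Omega'$ by analytic continuation in $\rho'$.

There remains the factor $(1-e(\rho'+\up'))^2$. For this factor $\cal E$ is the
difference between $H$ and the height at which it vanishes. By our choice of
contour $|{\cal E}|\ge\delta$, so its modulus is at least
$(1-e^{-2\pi\delta})^2$. Combining these bounds gives (\ref{bound}).

\end{document}
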